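# Isomorphisms of generalized contact Lie algebras over any field of characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Xu's contact Lie algebras over an arbitrary field of characteristic 0. The result extends and corrects the isomorphism theorem of Su and Xu. We deduce it from a classification of a strictly larger family of simple Lie algebras, for which we also describe all isomorphisms.

## 1. Introduction

Throughout, $F$ is a field of characteristic 0. Primes denote the data of a second algebra.

### Xu's algebras

We use the normalized form of [SX, §2]. Let $0\ne\vec\ell=(\ell_1,\dots,\ell_6)\in\mathbb N^6$. Divide $I=\{1,\dots,\sum\ell_a\}$ into consecutive blocks $I_a$ of sizes $\ell_a$, and put $I_{a,b}=I_a\cup\dots\cup I_b$. Let $\bar I$ be a disjoint copy of $I$. Choose index sets $T,V\subset\{0\}\cup I\cup\bar I$ with
$$T\setminus\{0\}=I_{1,5}\cup\bar I_{1,3},\qquad V\setminus\{0\}=I_3\cup I_{5,6}\cup\bar I_{2,6},\qquad 0\in T\cup V.$$
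In the notation of [SX], $0\in T$ means $\Gamma_0\neq0$, and $0\in V$ means $\mathcal J_0=\mathbb N$.

Let $\epsilon_i$ $(i\in\{0\}\cup I\cup\bar I)$ be linearly independent vectors. Put $\sigma_i=-\epsilon_i-\epsilon_{\bar i}$ for $i\in I_{1,3}$, $\sigma_i=-\epsilon_i$ for $i\in I_{4,5}$, and $\sigma_i=0$ for $i\in I_6$. Choose $\sigma_0\in\{0,\epsilon_0\}$. Let $\Gamma$ be a spanning subgroup of $\bigoplus_{i\in T}F\epsilon_i$ containing all $\sigma_i$. This is weaker than conditions (2.14)–(2.16) of [SX].

Put $\vartheta(\alpha)=\sum_{i\ne0}\alpha_i$. On $\mathcal K=F[\Gamma][t_i:i\in V]$ define derivations by
$$\partial_ix^\alpha=\alpha_ix^\alpha,\quad \partial_it_j=\delta_{ij},\quad \partial x^\alpha=\vartheta(\alpha)x^\alpha,\quad \partial t_j=\begin{cases}0&j\in T\cup\{0\},\\ t_j&\text{otherwise.}\end{cases}$$
The Lie bracket is
$$[u,v]=\sum_{i\in I}x^{\sigma_i}(\partial_iu\,\partial_{\bar i}v-\partial_{\bar i}u\,\partial_iv)+x^{\sigma_0}\big((2-\partial)(u)\,\partial_0v-\partial_0u\,(2-\partial)(v)\big).\tag{1}$$

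### Previous results

Xu [X] constructed these algebras and proved simplicity under a splitting condition on $\Gamma$. Osborn and Zhao [OZ] had classified a finitely graded subfamily. Song and Su [SS] determined derivations and second cohomology.

The strongest previous classification I know is Su and Xu's [SX, Theorem 4.1]. For algebraically closed $F$ and $\sigma_0=\sigma_0'=0$, it asserts that $\mathcal K\cong\mathcal K'$ if and only if $(\vec\ell,\mathcal J)=(\vec\ell',\mathcal J')$ and $\Gamma,\Gamma'$ lie in one orbit of an explicit group $\mathcal G$. Section 7 shows that both implications fail as stated. All references to [SX] are to its arXiv text; I have not compared the journal version.

### The corrected classification

Attach the following data to $\mathcal K$:
$$E=F\theta\oplus\bigoplus_{i\in T}F\epsilon_i,\qquad \hat\Gamma=\{\alpha-\tfrac12\vartheta(\alpha)\theta:\alpha\in\Gamma\},\qquad G=\hat\Gamma\oplus\mathbb Z\theta .$$
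Let $U$ be spanned by the $\epsilon_i$ with $i\in T\cap V$. Let $N$ be spanned by the $\epsilon_i$ with $i\in I_{4,5}$, together with $\theta$ if $0\notin T$. For $i$ in $\Pi=I_{1,3}\cup(T\cap\{0\})$ put
$$b_i=\epsilon_i+\epsilon_{\bar i},\quad \varpi_i=\epsilon_i\wedge\epsilon_{\bar i}\quad(i\neq0),\qquad b_0=\theta-\sigma_0,\quad\varpi_0=\tfrac12\theta\wedge\epsilon_0 .$$

**Theorem 1.** *Every $\mathcal K$ is simple. We have $\mathcal K\cong\mathcal K'$ if and only if $\ell_6=\ell_6'$ and there are a linear isomorphism $\tau:E\to E'$, a bijection $\pi:\Pi\to\Pi'$ and scalars $c_i\in F^\times$ such that:*

- *(a) $\tau(\theta+\hat\Gamma)=\theta'+\hat\Gamma'$, $\tau U=U'$ and $\tau N=N'$;*
- *(b) for $i\in\Pi$, we have $\tau b_i=b'_{\pi i}$ in $E'$ and $c_i\,\tau\varpi_i=\varpi'_{\pi i}$ in $\Lambda^2(E'/N')$;*
- *(c) if $\ell_6>0$ and $N=0$, then $\tau\theta-\theta'\in2\hat\Gamma'$;*
- *(d) some homomorphism $\chi:G\to F^\times$ satisfies $\chi(b_i)=c_i$ for all $i\in\Pi$.*

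If $F$ is algebraically closed, (d) is automatic, because the $b_i$ are independent and $F^\times$ is divisible. In general it is a real obstruction (Example 4).

Theorem 2 extends this classification to a family containing algebras not isomorphic to any of Xu's. Theorem 3 describes every isomorphism in a still more general family, and Corollary 7 gives automorphism groups.

## 2. The larger family

A *base* consists of:

- a finite-dimensional vector space $E$ and a subspace $U$;
- an additive subgroup $G$ spanning $E$;
- a surjective homomorphism $h:G\to\mathbb Z$.

Put $G_i=h^{-1}(i)$ and fix $\theta\in G_1$. Let $R=F[G]\otimes\operatorname{Sym}(U)$, with generators written $e^\alpha$ and $t_u$. Give $e^\alpha$ weight $h(\alpha)$ and $t_u$ weight 0.

Let $P=R[v_1,\dots,v_s]$, where the variables have integer weights. Write $P_i$ and $R_i$ for the parts of weight $i$. Put $H=E\oplus\bigoplus F\,dv_j$ and $\Omega_P=P\otimes\Lambda H$. The differential is determined by
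$$de^\alpha=e^\alpha\alpha,\qquad dt_u=u,\qquad d(v_j)=dv_j,\qquad dH=0.$$
As 1-forms, the elements of $E$ have weight 0, and $d$ preserves weight. Replacing $v_j$ by $e^\alpha v_j$ does not change $(\Omega_P,d)$.

By a *symplectic form* we mean a closed 2-form $\omega$ of weight 1 whose matrix is invertible over $P$, where $\dim H=2n\ge4$. It defines a Poisson bracket by
$$\{f,g\}\,\omega^n=n\,df\wedge dg\wedge\omega^{n-1}.$$
Since $\{P_i,P_j\}\subset P_{i+j-1}$, the space $P_1$ is a Lie algebra.

Now take $P=R[y_1,\dots,y_k,w]$, where $w=(p_1,\dots,p_m,q_1,\dots,q_m)^{\mathsf T}$. The $y_j$ and $p_l$ have weight 1, and the $q_l$ have weight 0. Put $\langle w,\tilde w\rangle=\sum(p_l\tilde q_l-q_l\tilde p_l)$.

A *quadratic datum* $D$ is a base together with a 1-form of weight 1,
$$\lambda=\beta+\sum_jy_j\nu_j+\tfrac12\langle w,dw+Cw\rangle,$$
such that $\omega=d\lambda$ is symplectic. Here $\beta$, the $\nu_j$ and the entries of the matrix $C$ lie in $\Omega^1_R=R\otimes E$, and $\langle a,Cb\rangle=\langle b,Ca\rangle$ for $a,b\in F^{2m}$. Put $L(D)=P_1$ and $\mathcal N=\sum R\nu_j$.

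Call $D$ *split* if the $\nu_j$ form a basis of a subspace $N\subset E$ and
$$C=\operatorname{diag}(-\kappa_1,\dots,-\kappa_m,\kappa_1,\dots,\kappa_m),\qquad\kappa_l\in E.$$
In that case
$$\omega=d\beta+\sum_j dy_j\wedge\nu_j+\sum_l(dp_l-p_l\kappa_l)\wedge(dq_l+q_l\kappa_l).\tag{2}$$
Taking the top power shows that $\omega$ is nondegenerate exactly when $d\beta$ is nondegenerate in $R\otimes\Lambda^2(E/N)$. The $\kappa_l$ are arbitrary. Define the multiset
$$\Sigma=\{\kappa_l,\ \theta-\kappa_l:1\le l\le m\}\quad\text{in }E/(G_0+N).$$

An *affine isomorphism* $\varphi:R\to R'$ is a map
$$e^\alpha\mapsto\chi(\alpha)e^{\tau\alpha},\qquad t_u\mapsto t_{\tau u}+\gamma(u).$$
Here $\chi\in\operatorname{Hom}(G,F^\times)$, $\gamma\in U^*$, and $\tau:E\to E'$ is a linear isomorphism with $\tau G_1=G_1'$ and $\tau U=U'$. It acts on forms by $\varphi\otimes\Lambda\tau$.

**Theorem 2.** *For split data, $L(D)\cong L(D')$ if and only if some affine isomorphism satisfies*
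$$\tau N=N',\qquad \tau\Sigma=\Sigma',\qquad \varphi\beta-\beta'\in dR_1'+R_1'\otimes N'.\tag{3}$$

In the next theorem, $d_E$ applies $d$ to the coefficients of a polynomial in $w'$. Congruences are modulo $R'[w']\mathcal N'$.

**Theorem 3.** *For every quadratic datum, $L(D)$ is simple, and $k,m$ are isomorphism invariants. If $(k,m)=(k',m')$, the isomorphisms $L(D)\to L(D')$ correspond bijectively to the triples $(\varphi,f_0,W)$ such that:*

- *(i) $\varphi$ is an affine isomorphism with $\varphi\mathcal N=\mathcal N'$;*
- *(ii) $f_0\in R_1'$ and $\varphi\beta\equiv\beta'+df_0$;*
- *(iii) $w'\mapsto W$ is a weight-preserving $R'$-automorphism of $R'[w']$, its Jacobian matrix $J$ is symplectic, and*
$$d_EW+(\varphi C)W\equiv JC'w'.$$

*Replacing $W$ by its linear part in $w'$ gives another such triple.*

**Sources of the method.** Passing from a Jacobi bracket to a homogeneous Poisson bracket is classical. Recovering points from subalgebras of finite codimension is the method of Amemiya and Grabowski, following Shanks and Pursell; see [Gr], which treats Jacobi brackets. Skryabin [S1, S2] proved general simplicity theorems and classified the forms that define modular Hamiltonian and contact algebras. Algebras such as $R$ are classified in [SXZ]. Proposition 5 adapts these ideas, and I claim no novelty for its principle. The new results are the classifications and the description of isomorphisms.

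## 3. Lie isomorphisms preserve the symplectic form

In this section $\omega$ is any symplectic form on $P=R[v_1,\dots,v_s]$. We rescale the $v_j$ to have weight 0. Put
$$A=P_0,\qquad L=P_1,\qquad Z=e^\theta,\qquad H_0=FG_0+U+\textstyle\sum F\,dv_j.$$
Then $P=A[Z^{\pm1}]$ and $H=H_0+F\theta$.

Choose finitely many $z_i\in A$, among the $e^\alpha,t_u,v_j$, whose differentials form an $A$-basis of $A\,dA=A\otimes H_0$. The $dz_i$ and $dZ$ span $\Omega_P^1$ over $P$, and hence so does $dL$. Thus $\mathcal T=P\otimes H^*$ acts faithfully on $P$ by derivations. By nondegeneracy, $\mathcal T$ is spanned over $P$ by the derivations $\{f,\cdot\}$ with $f\in L$.

**Lemma 4.**

- *(a) $P$ is a domain whose units are the $ce^\alpha$ with $c\in F^\times$. If $F$ is algebraically closed, the $F$-algebra homomorphisms $A\to F$ separate the elements of $A$.*
- *(b) The kernel of $d$ on $P$ is $F$. Closed forms of nonzero weight are exact.*
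- *(c) The only $\mathcal T$-stable ideals of $P$ are $0$ and $P$.*

*Proof.* (a) The torsion-free group $G$ can be ordered, which gives the first assertion. An element of $A$ is a Laurent polynomial involving a finitely generated subgroup of $G_0$. Characters of that subgroup extend to $G_0$ when $F^\times$ is divisible. This gives the second assertion.

(b) The complex is the direct sum of the subcomplexes $e^\alpha F[t,v]\otimes\Lambda H$. For $\xi\in H^*$, the operator $d\iota_\xi+\iota_\xi d$ acts on this summand as $\xi(\alpha)$ plus a locally nilpotent operator. So the summands with $\alpha\ne0$ are acyclic. On $F[t,v]$, the kernel of $d$ is $F$.

(c) The spaces $e^\alpha F[t,v]$ are the generalized eigenspaces of $H^*$. A nonzero stable ideal therefore contains a nonzero polynomial in $t,v$. Differentiating it gives a nonzero constant. ∎

**Proposition 5.** *The Lie algebra $L$ is simple. Every Lie isomorphism $\psi:L\to L'$ extends uniquely to a weight-preserving isomorphism $\Psi:\Omega_P\to\Omega_{P'}$ of differential graded algebras with $\Psi\omega=\omega'$. The restriction of $\Psi$ to $R$ is an affine isomorphism onto $R'$.*

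*Proof.* **Step 1: identities.** For $a\in A$ and $f,g\in L$, the Leibniz rule gives
$$\{af,g\}-\{f,ag\}=\{a,fg\}.\tag{4}$$
If $da=\sum a_i\,dz_i$, then $d^2a=0$ gives $\sum\{z_i,a_i\}=0$. Hence
$$\{a,r\}=\sum_i\{z_i,a_ir\}\qquad(r\in P).\tag{5}$$

Let $f\in L$. The top form $f\omega^n$ has weight $n+1$, so it is exact. Multiplication by $\omega^{n-1}$ is a bijection $\Omega^1_P\to\Omega_P^{2n-1}$. So $f\omega^n=n\,d\xi\wedge\omega^{n-1}$ for a 1-form $\xi$ of weight 2. Write $\xi=\sum r_i\,dz_i+a\,d(Z^2)$ with $r_i\in P_2$ and $a\in A$. Then $f=\sum\{r_i,z_i\}+\{a,Z^2\}$. Together with (4), this proves
$$L=\{A,P_2\}=\{L,L\}.\tag{6}$$

For a subalgebra $M\subset L$, define ideals of $A$ by
$$\mathfrak i(a)=\{c\in A:\{a,cP_2\}\subset M\},\qquad \mathfrak i=\bigcap_{a\in A}\mathfrak i(a)=\bigcap_i\mathfrak i(z_i).$$
The last equality follows from (5). By (6), $\mathfrak i=A$ only if $M=L$. If $f\in L$ normalizes $M$, then $\{f,\mathfrak i\}\subset\mathfrak i$, because
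$$\{a,\{f,c\}r\}=\{f,\{a,cr\}\}-\{\{f,a\},cr\}-\{a,c\{f,r\}\}.$$

**Step 2: simplicity.** We first show that the Poisson centralizer of $A$ in $P$ is $F$. Since $\dim H_0\ge2n-1>n$, there are $a,b\in A$ with $\{a,b\}\ne0$. If $f$ centralizes $A$, then
$$0=\{f,Z\{a,b\}\}=\{f,Z\}\{a,b\}.$$
So $f$ is central in $P$. Then $df=0$ and $f\in F$.

Let $M$ be a nonzero ideal of $L$, and let $a\in A\setminus F$. Suppose $\{a,M\}=0$, and take $0\ne u\in M$. By the Jacobi identity, $\mathsf D=\{u,\{a,\cdot\}\}$ vanishes on $L$. For every $c\in A$ we get
$$0=\mathsf D(c^2Z)-2c\,\mathsf D(cZ)+c^2\mathsf D(Z)=2\{u,c\}\{a,c\}Z.$$
A vector space is not the union of two proper subspaces. So $u$ or $a$ centralizes $A$, a contradiction.

We may therefore choose $u\in M$ with $\{a,u\}\ne0$. For $f,g\in L$ put $g_j=\{a^jg,u\}\in M$ and $s=g\{a,u\}$. Then $g_1=ag_0+s$ and $g_2=ag_1+as$. Three applications of (4) give
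$$\{f,g_2\}-2\{af,g_1\}+\{a^2f,g_0\}=-2\{a,fg\{a,u\}\}.$$
Thus $0\ne\{a,u\}\in\mathfrak i(a)$. Taking $a=z_i$ and using that $A$ is a domain, we get $\mathfrak i\neq0$. The ideal $\mathfrak iP$ is $\mathcal T$-stable, so it equals $P$. Hence $\mathfrak i=A$ and $M=L$.

**Step 3: recovering points.** In Steps 3 and 4, assume $F$ is algebraically closed. Let $x:A\to F$ be an $F$-algebra homomorphism with kernel $\mathfrak m_x$, and extend it to $P$ by $Z(x)=1$. There is a nondegenerate alternating form $B$ on $H$ with
$$\{f,g\}(x)=B(df(x),dg(x)).$$
The map $f\mapsto df(x)$ sends $L$ onto $H$ and $\mathfrak m_x$ onto $H_0$. So the subalgebra
$$L_x=\{f\in L:\{f,\mathfrak m_x\}\subset\mathfrak m_x\}=\{f\in L:df(x)\in H_0^\perp\}$$
has codimension $\dim H_0$, which is $2n-1$ or $2n$.

Let $M$ be a proper subalgebra of finite codimension. The kernel $M_1$ of its action on $L/M$ has finite codimension in $L$. By (4), $c\in\mathfrak i(a)$ whenever $cZ$ and $acZ$ lie in $M_1$. So $\mathfrak i$ is a proper ideal of finite codimension, and it is stable under $M$. Derivations of $A/\mathfrak i$ kill idempotents and preserve the nilradical, so they preserve every maximal ideal. Therefore $M\subset L_x$ for some $x$.

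If $x\neq\tilde x$, choose $c\in\mathfrak m_x^2$ with $c-1\in\mathfrak m_{\tilde x}^2$, and choose $f\in L\setminus L_{\tilde x}$. Then $cf\in L_x\setminus L_{\tilde x}$. So the $L_x$ are distinct and are exactly the maximal subalgebras of finite codimension. Consequently $\psi L_x=L'_{x'}$ for a bijection $x\mapsto x'$.

**Step 4: recovering values.** We show that the pair $(L,L_x)$ determines the hyperplane $\mathfrak m_xL$. For $\eta\in H_0$, choose $a\in\mathfrak m_x$ with $da(x)=\eta$. Then $a^2Z\in L_x$, and
$$d\{a^2Z,f\}(x)=2\,T_\eta(df(x)),\qquad\text{where }T_\eta(\xi)=B(\eta,\xi)\eta .$$

Suppose $L_x$ has odd codimension. Then $\theta\notin H_0$ and $H_0^\perp\subset H_0$. The preimage of $H_0$ in $L$ is $\mathfrak m_xL$, an $L_x$-stable hyperplane containing $L_x$. Any other such hyperplane would be the preimage of some $\xi^\perp$ with $\xi\in H_0\setminus H_0^\perp$. Choose $\eta\in H_0$ with $B(\eta,\xi)\ne0$. Then $\xi\in\xi^\perp$ but $T_\eta\xi\notin\xi^\perp$, contradicting stability. So $\mathfrak m_xL$ is the only such hyperplane.

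Suppose $L_x$ has even codimension, so that $H_0=H$. Evaluation at $x$ kills $\{L_x,L\}$. Let $\varepsilon\in L^*$ be any functional that kills $\{L_x,L\}$. The form $\varepsilon(\{f,g\})$ descends to $L/L_x=H$, and it is $L_x$-invariant by the Jacobi identity. The $T_\eta$ span $\mathfrak{sp}(H)$, so by Schur's lemma this form is a multiple of $B$. By (6), $\varepsilon$ is a multiple of evaluation at $x$. Hence $\mathfrak m_xL=\{L_x,L\}$.

In both cases $(\psi f)(x')=c_xf(x)$, with $c_x$ independent of $f$. Lemma 4(a) now gives
$$\psi(aZ)\,\psi(bZ)=\psi(abZ)\,\psi(Z)\qquad(a,b\in A).\tag{7}$$

**Step 5: the extension.** Identity (7) holds over every $F$, since we may extend scalars to $\bar F$. Choosing $a=b$ with $\psi(aZ)=Z'$ shows that $\psi(Z)$ is a unit. By (7),
$$\Psi(aZ^j)=\psi(aZ)\,\psi(Z)^{j-1}$$
defines a graded algebra isomorphism $P\to P'$. Since $L$ and $Z^{-1}$ generate $P$, it is the unique extension of $\psi$, and it preserves Poisson brackets. It therefore carries $\mathcal T$ to $\mathcal T'$. Dualizing extends it uniquely to forms, commuting with $d$. The bracket determines $\omega$, so $\Psi\omega=\omega'$.

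By Lemma 4(a), $\Psi e^\alpha=\chi(\alpha)e^{\tau\alpha}$ for a character $\chi$ and a group isomorphism $\tau$ with $\tau G_1=G_1'$. Hence $\Psi$ sends the 1-form $\alpha=e^{-\alpha}de^\alpha$ to $\tau\alpha$. So $\tau$ extends to a linear isomorphism $E\to E'$.

For $u\in U$ we have $d\Psi(t_u)=\tau u\in E'$. By the decomposition in Lemma 4(b), $\Psi(t_u)$ is a polynomial in $t,v'$. Its partial derivatives are constant, and those in $v'$ vanish. Thus $\tau u\in U'$ and $\Psi(t_u)\in t_{\tau u}+F$. The same argument for $\Psi^{-1}$ gives $\tau U=U'$. ∎

## 4. Proof of Theorem 3

Simplicity is part of Proposition 5. That proposition identifies Lie isomorphisms with the maps $\Psi$, so we must describe these. Put $\varphi=\Psi|_R$ and $Q=R[w]$.

The elements of $\mathcal T$ that kill $R$ are spanned by the $\partial/\partial y_j$ and $\partial/\partial w_a$. On this module $\omega$ restricts to $\sum dp_l\wedge dq_l$. The radical of the restriction is $\mathcal Y=\bigoplus P\,\partial/\partial y_j$. So $\Psi$ carries $\mathcal Y$ to $\mathcal Y'$, and $(k,m)=(k',m')$. The common kernel of $\mathcal Y$ is $Q$, so $\Psi Q=Q'$.

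Contracting $\omega$ with $\partial/\partial y_j$ gives $\nu_j$. Hence the $\nu_j$ are independent over $P$, and $\Psi(P\mathcal N)=P'\mathcal N'$. Setting $y'=w'=0$ gives (i).

Put $W=\Psi w$. By Lemma 4(b), the condition $\Psi\omega=\omega'$ is equivalent to
$$\Psi\lambda-\lambda'=df\tag{8}$$
for a unique $f\in P_1'$. The left side has no $dy'$ terms, so $f\in Q'$. Put $f_0=f|_{w'=0}$.

In this section write $\partial_a=\partial/\partial w'_a$, and let $\mathbf e_a$ be the standard columns. The $dw'$ and $E'$ components of (8) are
$$\partial_af=\tfrac12\langle W,\partial_aW\rangle-\tfrac12\langle w',\mathbf e_a\rangle,\tag{9}$$
$$\Theta=\sum_jy'_j\nu'_j-\sum_j\Psi(y_j)\,\varphi\nu_j,\tag{10}$$
where
$$\Theta=\varphi\beta-\beta'-d_Ef+\tfrac12\langle W,d_EW+(\varphi C)W\rangle-\tfrac12\langle w',C'w'\rangle.$$

The integrability condition for (9) is $\langle\partial_aW,\partial_bW\rangle=\langle\mathbf e_a,\mathbf e_b\rangle$, which says that $J$ is symplectic. When it holds, (9) has exactly one polynomial solution $f$ with given $f_0$.

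Assume (9), and put $\Delta=d_EW+(\varphi C)W-JC'w'$. We have
$$d_E\partial_af=\tfrac12\langle d_EW,\partial_aW\rangle+\tfrac12\langle W,d_E\partial_aW\rangle,\qquad \langle\mathbf e_a,C'w'\rangle=\langle\partial_aW,JC'w'\rangle .$$
Using these and the symmetry of $C$ and $C'$, we obtain
$$\partial_a\Theta=\langle\partial_aW,\Delta\rangle,\qquad \Theta|_{w'=0}=\varphi\beta-\beta'-df_0+\tfrac12\langle W,\Delta\rangle|_{w'=0}.\tag{11}$$

An element of $Q'\otimes E'$ lies in $Q'\mathcal N'$ exactly when its value at $w'=0$ and all its derivatives $\partial_a$ do. Since $J$ is invertible, (11) shows that $\Theta\equiv0$ if and only if $\Delta\equiv0$ and (ii) holds. Setting $y'=0$ in (10) gives $\Theta\equiv0$. So $\Psi$ yields a triple satisfying (i)–(iii).

Conversely, take such a triple and define $f$ by (9). It has weight 1, and $\Theta\equiv0$ by (11). The $\varphi\nu_j$ and the $\nu'_j$ are two bases of $\mathcal N'$. So (10) determines the $\Psi(y_j)$ uniquely. They have weight 1, and
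$$\Psi(y)\in GL_k(R')\,y'+(Q')^k.$$
Together with $\varphi$ and $W$, they define a graded algebra isomorphism $P\to P'$. Extend it to forms by $\tau$ on $E$ and by $dv\mapsto d\Psi(v)$ on the variables. The extension is surjective on 1-forms, hence bijective because the ranks agree. It satisfies (8). The two constructions are mutually inverse.

Finally, let $S=J|_{w'=0}\in Sp_{2m}(R')$. The part of (iii) of degree one in $w'$ is
$$dS+(\varphi C)S\equiv SC'.\tag{12}$$
So $(\varphi,f_0,Sw')$ is again a triple. ∎

## 5. Split data

We use the following observation. For $0\neq s\in\operatorname{Sym}(U)$ and $\rho\in E$,
$$ds+s\rho\in R\otimes N\iff\rho\in N\ \text{ and }\ s\in\operatorname{Sym}(U\cap N).\tag{13}$$
Indeed, the terms of top degree force $\rho\in N$. The rest follows by computing $ds$ in a basis of $U$ that extends a basis of $U\cap N$.

Write $C=\operatorname{diag}(\rho_a)$, and let $\delta_a$ be the weight of $w_a$. Then $\Sigma$ consists of the classes of $\rho_a+\delta_a\theta$.

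**Proof of Theorem 2.** Conditions (i) and (ii) amount to the first and last conditions in (3). It remains to show that (12) has a weight-preserving symplectic solution if and only if $\tau\Sigma=\Sigma'$. Entry by entry, (12) reads
$$dS_{ab}+(\tau\rho_a-\rho'_b)S_{ab}\in R'\otimes N',$$
where $S_{ab}$ has weight $\delta_a-\delta_b$.

Suppose $e^\alpha s$ is a nonzero component of $S_{ab}$. Then $h'(\alpha)=\delta_a-\delta_b$, and (13) gives $\alpha+\tau\rho_a-\rho_b'\in N'$. Hence
$$\tau(\rho_a+\delta_a\theta)\equiv\rho_b'+\delta_b\theta'\pmod{G_0'+N'}.$$
Some term in the expansion of $\det S$ is nonzero, so $\tau\Sigma=\Sigma'$.

Conversely, suppose $\tau\Sigma=\Sigma'$. A decomposition of a multiset into pairs $\{c,\theta'-c\}$ is unique up to order. After permuting the pairs $(p'_l,q'_l)$, each $l$ therefore falls under one of two cases.

- If $\tau\kappa_l-\kappa_l'+\alpha\in N'$ for some $\alpha\in G_0'$, send $(p_l,q_l)$ to $(e^{-\alpha}p'_l,\ e^{\alpha}q'_l)$.
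- Otherwise $\tau\kappa_l+\kappa_l'-\alpha\in N'$ for some $\alpha\in G_1'$. Send $(p_l,q_l)$ to $(-e^{\alpha}q'_l,\ e^{-\alpha}p'_l)$.

This substitution is symplectic, preserves weights and satisfies (12). ∎

**Lemma 6.** *Suppose $\beta=\sum e^b\mu_b$, with $b\in G_1\setminus N$ and $\mu_b\in E$, and similarly for $\beta'$. If $\tau N=N'$, the last condition in (3) is equivalent to $\varphi(d\beta)=d\beta'$ in $R'\otimes\Lambda^2(E'/N')$.*

*Proof.* For necessity, apply $d$. Conversely, write $\varphi\beta-\beta'=\sum e^b\eta_b$ with $b\in G_1'\setminus N'$ and $\eta_b\in E'$. The hypothesis gives $b\wedge\eta_b=0$ in $\Lambda^2(E'/N')$. So $\eta_b\in Fb+N'$, and $e^bb=de^b$ is exact. ∎

**Corollary 7.** *For split $D$, restriction to $R$ maps $\operatorname{Aut}L(D)$ onto the group of affine automorphisms satisfying (3) with $D'=D$. The kernel consists of the pairs $(f_0,W)$ such that:*

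- *$f_0\in\bigoplus_{b\in G_1\cap N}e^b\operatorname{Sym}(U\cap N)$;*
- *$W$ is a weight-preserving $R$-automorphism of $R[w]$ with symplectic Jacobian;*
- *each $W_a$ is a sum of terms $e^\alpha s\prod_b w_b^{i_b}$ with $s\in\operatorname{Sym}(U\cap N)$ and $\alpha+\rho_a-\sum_b i_b\rho_b\in N$.*

*Proof.* The proof of Theorem 2 identifies the image. For the kernel, apply (13) to (ii) and (iii) with $\varphi=\mathrm{id}$. ∎

## 6. Proof of Theorem 1

Use $E,G,U,N$ from Section 1, with $h(\hat\Gamma)=0$ and $h(\theta)=1$. We realize $\mathcal K$ as $L(D)$ for a split datum $D$.

Let $\mathcal B=F[E][t_i:i\in V]$, where $F[E]$ is the group algebra of the additive group $E$. It contains $\mathcal K$ through $x^\alpha=e^\alpha$, and it contains $R$ through $t_{\epsilon_i}=t_i$. Put $de^\alpha=e^\alpha\alpha$ and $dt_i=\epsilon_i$. Writing $df=(\partial_\theta f)\theta+\sum(\partial_if)\epsilon_i$ extends the $\partial_i$ to $\mathcal B$. The form
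$$\omega=\sum_{i\in I}e^{-\sigma_i}\epsilon_i\wedge\epsilon_{\bar i}+\tfrac12e^{\theta-\sigma_0}\,\theta\wedge\epsilon_0\tag{14}$$
has Poisson bracket
$$\{f,g\}=\sum_{i\in I}e^{\sigma_i}(\partial_if\,\partial_{\bar i}g-\partial_{\bar i}f\,\partial_ig)+2e^{\sigma_0-\theta}(\partial_\theta f\,\partial_0g-\partial_0f\,\partial_\theta g).$$

Define an injective linear map $j:\mathcal K\to\mathcal B$ by $j(u)=e^{(1-a/2)\theta}u$ whenever $\partial u=au$. Suppose $\partial u=au$ and $\partial v=bv$. Call the sum over $I$ in (1) $X$, and the remaining term $Y$. Their $\partial$-eigenvalues are $a+b-2$ and $a+b$. Therefore
$$\{ju,jv\}=e^{(2-(a+b)/2)\theta}X+e^{(1-(a+b)/2)\theta}Y=j[u,v].$$

Now set
$$\begin{aligned}
&y_i=-e^{\epsilon_i}t_{\bar i},\quad\nu_i=\epsilon_i&&(i\in I_{4,5}),\\
&y_0=-\tfrac12e^\theta t_0,\quad\nu_0=\theta&&(\text{if }0\notin T),\\
&p_i=e^{\theta/2}t_i,\quad q_i=e^{-\theta/2}t_{\bar i},\quad\kappa_i=\theta/2&&(i\in I_6).
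\end{aligned}$$
Put $\beta=\sum_{i\in\Pi}e^{b_i}\mu_i$, where $\mu_i=\epsilon_{\bar i}$ for $i\ne0$ and $\mu_0=\epsilon_0/2$. Then $b_i\in G_1\setminus N$ and $d\beta=\sum e^{b_i}\varpi_i$, which is nondegenerate modulo $N$.

Up to units of $R$, the variables $y,p,q$ are the weight-zero elements $e^{-\theta/2}t_i$ for $i\notin T\cup\{0\}$, together with $t_0$ if $0\notin T$. So they are algebraically independent over $R$, and $P=R[y,p,q]$ satisfies $P_1=j(\mathcal K)$. Their differentials and a basis of $E$ form a basis of the 1-forms over $\mathcal B$. Substitution turns (2) into (14), and $\dim H=2|I|+2\geq4$. Hence $\mathcal K\cong L(D)$, and $\mathcal K$ is simple.

Apply Theorem 2 and Lemma 6. The existence of an affine isomorphism satisfying the first and last conditions of (3) is exactly (a), (b) and (d).

The multiset $\Sigma$ consists of $2\ell_6$ copies of the class of $\theta/2$. If $N\neq0$, this class is zero: either $\theta\in N$, or some $\epsilon_i\in N$ satisfies $\epsilon_i-\theta/2\in\hat\Gamma$. So $\tau\Sigma=\Sigma'$ says precisely that $\ell_6=\ell_6'$ and (c) holds. ∎

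### Three consequences

Extend $h$ linearly by $h(\epsilon_0)=0$ and $h(\epsilon_i)=\frac12$ for $i\neq0$. Since $\theta+\hat\Gamma$ spans $E$, condition (a) implies $h'\tau=h$.

1. **The discrete invariant.** Obtain $\vec\ell^{\,+}$ from $\vec\ell$ by adding 1 to $\ell_1$, $\ell_2$ or $\ell_4$, according as $0$ lies in $T\setminus V$, $T\cap V$ or $V\setminus T$. Then $\vec\ell^{\,+}$ is an isomorphism invariant. Its first three entries count the planes of the $\varpi_i$ in $E/N$ that meet the image of $U$ in dimension $0$, $1$, $2$. Its next two entries are $\dim N/(N\cap U)$ and $\dim(N\cap U)$.

2. **Automorphisms.** If $N=0$, the kernel in Corollary 7 is $Sp_{2\ell_6}(F)$. Indeed, $f_0=0$ and $\rho_a=(\frac12-\delta_a)\theta$. Applying $h$ to $\alpha+\rho_a=\sum i_b\rho_b$ and comparing weights forces $\sum i_b=1$. So $W_a=\sum_b s_{ab}e^{(\delta_a-\delta_b)\theta}w_b$ with $(s_{ab})\in Sp_{2\ell_6}(F)$.

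3. **Geometric type.** Since $F\hat\Gamma=\ker h$, we have $H_0=H$ exactly when $\ell_2+\ell_3+\ell_5>0$. In that case (1) is locally conformally symplectic rather than contact, in Kirillov's dichotomy [K]. This is why Step 4 needs both parities.

## 7. Examples

Examples 1–4 have $\sigma_0=0$ and satisfy all the conditions of [SX, §2].

**Example 1: necessity fails in [SX, Theorem 4.1].** Let $\mathcal K$ have $\vec\ell=(0,0,0,1,0,0)$, $\mathcal J_0=\{0\}$ and $\Gamma=\mathbb Q\epsilon_0+\mathbb Q\epsilon_1$. Let $\mathcal K'$ have $\vec\ell'=(1,0,0,0,0,0)$, $\mathcal J_0'=\mathbb N$ and $\Gamma'=\mathbb Q\epsilon_1+\mathbb Q\epsilon_{\bar1}$. In the bases $u(a,b,i)=x^{a\epsilon_0+b\epsilon_1}t_{\bar1}^i$ and $v(c,d,i)=x^{c\epsilon_1+d\epsilon_{\bar1}}t_0^i$,
$$\begin{aligned}
{}[u(a,b,i),u(a',b',i')]={}&(bi'-ib')\,u(a+a',b+b'-1,i+i'-1)\\
&+\big((2-b-i)a'-a(2-b'-i')\big)\,u(a+a',b+b',i+i'),\\
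[v(c,d,i),v(c',d',i')]={}&\big((2-c-d)i'-i(2-c'-d')\big)\,v(c+c',d+d',i+i'-1)\\
&+(cd'-dc')\,v(c+c'-1,d+d'-1,i+i').
\end{aligned}$$
The bijection
$$u(a,b,i)\mapsto v\big(1-\tfrac{b+i}2-a,\ 1-\tfrac{b+i}2+a,\ i\big)$$
matches these formulas term by term. So neither $\vec\ell$ nor $\mathcal J$ is an invariant. This check does not use our theorems.

**Example 2: sufficiency fails.** Take $\vec\ell=(0,1,0,0,0,0)$ and $0\notin T$ for both algebras. Here $N=F\theta$ and $U=F\epsilon_{\bar1}$. A map $\tau$ as in Theorem 1 preserves $h$, so it fixes $\theta$ and $\epsilon_{\bar1}$. It also fixes $b_1$, so it is the identity. Thus $\mathcal K\cong\mathcal K'$ only if $\Gamma=\Gamma'$. But the matrix [SX, (4.2)] with $b=\frac12$ gives an element of $\mathcal G$ taking $\mathbb Z\epsilon_1+\mathbb Z\epsilon_{\bar1}$ to $\mathbb Z\epsilon_1+\frac12\mathbb Z\epsilon_{\bar1}$.

In the next two examples, $\ell_1=1$, $0\in T\setminus V$ and $N=0$. Put $\mu=\epsilon_{\bar1}-\epsilon_1$, so that $\varpi_1=\frac12b_1\wedge\mu$. The planes of $\varpi_0$ and $\varpi_1$ meet $\hat\Gamma$ in $\Gamma\cap F\epsilon_0$ and $\Gamma\cap F\mu$. The map $\tau$ must match these two subgroups according to $\pi$.

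**Example 3: condition (c) is needed.** Take $\vec\ell=(1,0,0,0,0,1)$ and
$$\Gamma=\mathbb Q\epsilon_0+\mathbb Zb_1+\mathbb Z\mu,\qquad\Gamma'=\mathbb Z\epsilon_0+\mathbb Zb_1+\mathbb Q\mu.$$
These groups are exchanged by [SX, (4.13)]. The map $b_0\leftrightarrow b_1$, $\epsilon_0\leftrightarrow\mu$ satisfies (a), (b) and (d). Since $\mathbb Q\not\cong\mathbb Z$, any admissible $\pi$ must exchange $0$ and $1$. Then $\tau\theta-\theta=b_1-\theta\notin2\hat\Gamma'$. So $\mathcal K\not\cong\mathcal K'$.

**Example 4: condition (d) is needed.** For $s\in F^\times$, let $\mathcal K_s$ have $\vec\ell=(1,0,0,0,0,0)$ and $\Gamma=\mathbb Zs\epsilon_0+\frac12\mathbb Zb_1+\mathbb Z\mu$. The group $G$ is free on $b_0$, $\frac12(b_1-b_0)$, $s\epsilon_0$ and $\mu$. So (d) says that $c_1/c_0$ is a square.

The maps satisfying (a) and (b) give $c_1/c_0=\pm s'/s$ when $\pi=\mathrm{id}$, and $c_1/c_0=\pm1/(ss')$ otherwise. Both signs occur. Hence
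$$\mathcal K_s\cong\mathcal K_{s'}\iff s/s'\in\pm F^{\times2}.$$
Over $\mathbb Q$ this gives infinitely many pairwise non-isomorphic algebras, all isomorphic over $\bar{\mathbb Q}$.

**Example 5: the new family is strictly larger.** Take $E=F\theta\oplus F\mu$, $G=\mathbb Z\theta\oplus\mathbb Z\mu$, $h(\mu)=0$ and $U=N=0$. For $s\in F$, let $L_s$ be the simple Lie algebra of the split datum with $m=1$, $\beta=e^\theta\mu$ and $\kappa_1=s\theta$.

Lemma 6 forces $\tau\theta=\theta$. By Theorem 2, $L_s\cong L_{s'}$ if and only if $s'\in\{s,1-s\}$. For Xu's algebras all members of $\Sigma$ coincide, whereas for $L_s$ they coincide only when $s=\frac12$. So for $s\ne\frac12$, the algebra $L_s$ is not isomorphic to any of Xu's contact algebras.
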